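# Exact conditions for synchronization by transient uncoupling in coupled simple chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when transient uncoupling synchronizes second-order, non-autonomous LCR circuits from all initial states and for every forcing. The problem reduces to the stability of one autonomous planar system. For three-segment nonlinearities we obtain a closed-form stability criterion. It shows that five circuits, previously reported to synchronize only up to coupling strengths of about 30, have no upper limit once the clipping window covers the negative-resistance segment. A two-sided clipping rule makes this synchronization global. For the parallel circuits it does so on every connected undirected network, with a sharp threshold. In these circuits uncoupling also gives a decay rate independent of the coupling strength and of the network, whereas the rate under permanent coupling tends to zero. When the inductor is slightly active, permanent coupling has a true upper threshold, and transient uncoupling removes it.

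## I. INTRODUCTION

Coupled chaotic systems can synchronize [1], and the stability of the synchronized state is measured by the *Master Stability Function* (MSF) [2]. For many systems the MSF is negative only on a bounded interval of coupling strengths. Schröder *et al.* [3] found numerically that the upper bound can disappear if the coupling acts only in part of phase space. This *transient uncoupling* has been extended to networks [4], noisy oscillators [5] and oblique windows [6]. Explanations based on local eigenvalues have been proposed [7] and questioned [8]. These studies are numerical or heuristic. The recent analytical theory of Jeter *et al.* [9] treats switching that is periodic in time, through reduced variational equations.

Sivaganesh, Arulgnanam and Seethalakshmi [10] applied transient uncoupling to the Morse oscillator and five forced LCR circuits. They reported upper limits on the coupling strength between 23.3 and 28.8 under permanent coupling, which clipping raised to between 28.3 and 30.2.

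We replace these finite ranges by unbounded ones and give necessary and sufficient conditions. Our main tools are classical: the worst-trajectory method for planar switched systems [11–13], and quadratic Lyapunov functions for networks [14,15]. To our knowledge, the exact nonlinear criterion for the clipping rule (Theorem 1), the sharp network threshold under clipping (Theorem 4) and the proof of enhancement (Theorem 5) are new.

We first recall the method. A drive $\mathbf x_0=(x_0,y_0)$ and a driven system $\mathbf x_1=(x_1,y_1)$ obey

$$\dot{\mathbf x}_0=\mathbf F(t,\mathbf x_0),\qquad \dot{\mathbf x}_1=\mathbf F(t,\mathbf x_1)+\epsilon\chi\,(x_0-x_1,\,0),\tag{1}$$

with $\epsilon>0$. We consider two rules for $\chi\in\{0,1\}$.

- The *one-sided rule* is that of Refs. [3,10]: $\chi=1$ exactly when $|x_1|\le\Delta$.
- The *two-sided rule* sets $\chi=0$ exactly when $x_0,x_1>\Delta$ or $x_0,x_1<-\Delta$.

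The rules agree on the synchronization manifold. They therefore have the same variational equation and the same MSF $\Lambda$, its largest Lyapunov exponent. Solutions are taken in Filippov's sense [16], so $\chi$ may take any value in $[0,1]$ on a switching boundary.

Write $z=(e,\eta)=\mathbf x_0-\mathbf x_1$. We call the synchronization *unconditional* if

$$|z(t)|\le\psi(|z(0)|,t)\tag{2}$$

for all bounded measurable forcings and all solutions. Here $\psi$ is a fixed continuous function that increases in its first argument, vanishes when that argument is zero, and decreases to zero as $t\to\infty$.

Section II treats the Morse oscillator, and Section III derives the exact criteria. Section IV applies them to the series circuits. Section V treats the parallel circuits, their networks and the enhancement. All numbers below are either quoted from Ref. [10] or evaluated from closed formulas.

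## II. MORSE OSCILLATOR

Along a bounded drive orbit of the Morse oscillator with damping $\alpha>0$, the variational equation is

$$\dot e=\eta-\epsilon\chi e,\qquad \dot\eta=-\kappa(t)e-\alpha\eta .$$

Here $\kappa$ is the curvature of the potential, and $|\kappa|\le K$ for some $K>0$. A standard estimate from intermittent control [17] applies to any window.

**Proposition 1.** *Suppose that the drive spends asymptotically at most a fraction $\zeta$ of its time outside the window. Then for every $\epsilon\ge\alpha/2+2K/\alpha$,*
$$\Lambda\le-(1-\zeta)\alpha/2+\zeta\sqrt K .$$

*Proof.* The function $W=Ke^2+\eta^2$ satisfies $\dot W\le4K|e\eta|-2\epsilon\chi Ke^2-2\alpha\eta^2$. For $\chi=1$, the inequality $4K|e\eta|\le\alpha\eta^2+4K^2e^2/\alpha$ gives $\dot W\le-\alpha W$. For $\chi=0$ we have $\dot W\le2\sqrt K\,W$. Integration gives the claim. ∎

Thus there is no upper limit under permanent coupling, nor for any window with $\zeta<\alpha/(\alpha+2\sqrt K)$.

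## III. FORCED LCR CIRCUITS

All five circuits of Ref. [10] have the form

$$\dot x=y-g(x)+p(t),\qquad \dot y=-\beta x-\sigma y+q(t),\tag{3}$$

with $\beta>0$, $\sigma\ge0$ and

$$g(x)=Bx-(A+B)\operatorname{sat}x,\qquad \operatorname{sat}x=\max(-1,\min(x,1)).\tag{4}$$

The slope of $g$ is $-A$ on the inner segment $|x|<1$ and $B>-A$ outside it. The series circuits have $p=0$. The parallel circuits have $q=0$ and $\sigma=0$, after the change $y\to-y$.

The error obeys

$$\dot e=\eta-k(t)e,\qquad \dot\eta=-\beta e-\sigma\eta,\tag{5}$$

where $k$ is the secant slope of $g$ between $x_0$ and $x_1$, plus $\epsilon\chi$. The variational equation is (5) with $k=g'(x_0)+\epsilon\chi$.

We call a constant slope $k$ *stable* if $\sigma+k>0$ and $\beta+\sigma k>0$, which means that (5) is Hurwitz. In each circuit $B$ is stable, while the slope $-A$ gives a saddle or a source.

**Table I.** Parameters, and the upper limits reported in Ref. [10] for permanent coupling. MLC is the Murali–Lakshmanan–Chua circuit and SNE the simplified nonlinear element.

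| Circuit | $A$ | $B$ | $\beta$ | $\sigma$ | Reported limit | $[27.85-B,\ 27.85+A]$ |
|---|---|---|---|---|---|---|
| MLC | 1.02 | −0.55 | 1 | 1.015 | 28.725 | [28.40, 28.87] |
| Series SNE | 1.148 | 5.125 | 0.9865 | 0.9865 | 27.006 | [22.73, 29.00] |
| Quasiperiodic | 1.0944 | −0.5904 | 1.152 | 1.168 | 28.76 | [28.44, 28.94] |
| Variant MLC | 0.121 | 0.3953 | 0.05 | 0 | 27.746 | [27.46, 27.97] |
| Parallel SNE | 0.148 | 6.125 | 0.2592 | 0 | 23.32 | [21.73, 28.00] |

These limits cannot be properties of the differential equations. Under permanent coupling with $\epsilon>A$ we have $k>0$, so $\beta e^2+\eta^2$ decreases, as is well known [14].

A numerical origin is likely. For large $\epsilon$ the fast eigenvalue is close to $-(\epsilon+g')$. The classical fourth-order Runge–Kutta method with step $0.1$ is unstable for real eigenvalues below $-27.85$. This predicts a spurious limit in the interval in the last column, and near $27.85$ for the Morse oscillator, where 28 was reported. All six values fit. Since Ref. [10] does not name its integrator, this remains an inference, and nothing below depends on it.

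### A. The exact criterion

In this subsection $g$ may be any odd Lipschitz function that has a constant stable slope $B$ for large $|x|$. For the one-sided rule, put

$$D(x,e)=g(x+e)-g(x)+\epsilon\chi(x)e,\qquad m(e)=\inf_{|x|\ne\Delta}D(x,e).$$

The function $m$ is Lipschitz and $m(0)=0$. By symmetry, $\sup_xD(x,e)=-m(-e)$. Hence every error solves

$$\dot e=\eta-d(t),\qquad \dot\eta=-\beta e-\sigma\eta,\qquad m(e)\le d(t)\le-m(-e).\tag{6}$$

Let $v=\beta e+\sigma\eta$. The *extremal system* is the autonomous system obtained from (6) by choosing

$$d=m(e)\ \text{ when } v>0,\qquad d=-m(-e)\ \text{ when } v<0.\tag{7}$$

**Theorem 1.** *The one-sided rule gives unconditional synchronization if and only if*

(a) *$\beta e+\sigma m(e)>0$ for all $e>0$, and*

(b) *the origin is globally asymptotically stable for the extremal system.*

*Both conditions remain necessary if (2) is required only for periodic forcings that enter a prescribed one of the two equations (3).*

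Sufficiency is a case of the following lemma.

**Lemma 1.** *Let $m$ be any Lipschitz function with $m(0)=0$ and $m(e)\le-m(-e)$. If (a) and (b) hold, then all solutions of (6) obey a common bound (2).*

*Proof.* In the coordinates $(\eta,v)$,
$$\dot\eta=-v,\qquad \dot v=\beta(\eta-d)-\sigma v .$$
On the half-axis $v=0$, $\eta>0$, condition (a) gives $\dot v\ge\beta[\eta+m(\sigma\eta/\beta)]>0$. Likewise $\dot v<0$ on the opposite half-axis.

Since $|\dot z|\le\mathrm{const}\,|z|$, a nonzero solution never reaches the origin and has bounded angular velocity. It therefore crosses the axis transversally, always in the same sense of rotation. In particular, the extremal system defines a continuous flow, and the convergence in (b) is uniform on bounded sets.

In $v>0$ a solution is a graph over $\eta$, with slope $dv/d(-\eta)=\dot v/v$. This slope is largest for $d=m(e)$, and is then locally Lipschitz in $(\eta,v)$. By the scalar comparison theorem, the solution stays on or below the extremal orbit with the same initial point until it meets the axis.

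The same holds if both start on the positive half-axis and the solution starts no farther from the origin. To see this, compare with extremal orbits that start slightly farther out, and use continuous dependence. The half-plane $v<0$ is symmetric.

By induction, each arc of the solution lies between the axis and the corresponding arc of the extremal orbit. Thus $\max(|\eta|,|v|)$ never exceeds its supremum along that orbit. This gives uniform stability and boundedness.

If the solution crosses the axis infinitely often, so does the extremal orbit, and both converge to the origin. Otherwise $\eta$ is eventually monotone and converges. Then $v$ is integrable and has a bounded derivative, so $v\to0$. The limit point is the origin, because $\dot v$ is bounded away from zero near every other point of the axis.

Finally, suppose that solutions starting in a bounded set could avoid a neighborhood of the origin for arbitrarily long times. The admissible values of $d$ form an interval with continuous endpoints, so a locally uniform limit of solutions is a solution [16]. The Arzelà–Ascoli theorem would then give a solution that avoids a neighborhood of the origin forever, which is impossible. Convergence is therefore uniform, and (2) follows. ∎

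*Proof of necessity in Theorem 1.* We show that any solution $z^*$ of (6) on $[0,T]$ is a uniform limit of true errors with the same initial value, produced by periodic forcings.

This suffices, because all solutions of (6) then obey (2). If (a) failed at some $e>0$, we would have $m(e)\le-\beta e/\sigma<Be\le-m(-e)$. Then $(e,-\beta e/\sigma)$ would be a nonzero constant solution of (6). So (a) holds, and (b) follows because extremal orbits solve (6).

First, every smooth periodic function $x_0(t)$ with zero mean is a drive orbit for some periodic forcing. To force only the second equation, take
$$y_0=\dot x_0+g(x_0),\qquad q=\dot y_0+\beta x_0+\sigma y_0 .$$
To force only the first, let $y_0$ be a periodic solution of $\dot y_0=-\beta x_0-\sigma y_0$, and take $p=\dot x_0-y_0+g(x_0)$.

Next, cut $[0,T]$ into cells of length $h$. For each cell choose two values $x\ne\pm\Delta$ at which $D(x,e^*)$, evaluated at the start of the cell, is within $h$ of its infimum and of its supremum. Share the cell between these values so that the mean of $D(x,e^*(t))$ differs from that of $d(t)$ by $O(h)$. This defines a step function $\xi(t)$.

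Let $\hat z$ solve (6) with $d=D(\xi(t),\hat e)$ and $\hat z(0)=z^*(0)$. Since $D$ is Lipschitz in $e$ uniformly in $x$, Gronwall's inequality gives $\hat z-z^*=O(h)$.

Now fix $h$, and let $\delta_0>0$ be the distance from the values of $\xi$ to $\pm\Delta$. Choose a smooth periodic drive $x_0$ with zero mean that is within $\delta$ of $\xi+\hat e$ on $[0,T]$, apart from a set of measure $\delta$. Start the driven circuit with error $z^*(0)$.

As long as $|e-\hat e|<\delta_0-\delta$, we have $\chi(x_1)=\chi(\xi)$ outside the exceptional set. There $D(x_1,e)-D(\xi,\hat e)=O(\delta+|e-\hat e|)$. On the exceptional set this difference is bounded. Gronwall's inequality gives $z-\hat z=O(\delta)$, which for small $\delta$ also keeps the condition on $|e-\hat e|$ in force. Let $\delta\to0$ and then $h\to0$. ∎

### B. The criterion in closed form

We return to the three-segment function (4). For a constant stable slope $k$, define two factors from the solutions of (5).

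- Start on $v=0$ with $\eta=1$. Then $S(k)$ is the value of $\eta$ when $e$ first vanishes.
- Start at $(e,\eta)=(0,1)$. Then $M(k)$ is the value of $-\eta$ when $v$ next vanishes.

A factor is zero if the event never occurs. We have $S\le1$, because $\eta$ decreases in $v>0$, and $S=1$ when $\sigma=0$.

Put $\gamma=(\sigma+k)/2$ and $\Omega^2=\beta+\sigma k$, so that $\ddot\eta+2\gamma\dot\eta+\Omega^2\eta=0$. When $\omega^2=\Omega^2-\gamma^2>0$,

$$M=\frac{\sqrt\beta}{\Omega}\,e^{-\gamma(\pi-\varphi)/\omega},\qquad S=\frac{\Omega}{\sqrt\beta}\,e^{-\gamma\varphi/\omega},\qquad \varphi=\arg(\beta-\sigma^2+\gamma\sigma+i\sigma\omega).\tag{8}$$

Indeed, the solution through $(0,1)$ has $v\propto e^{-\gamma t}\sin(\omega t+\varphi)$. Along it, $\dot\eta^2+2\gamma\eta\dot\eta+\Omega^2\eta^2=\beta e^{-2\gamma t}$. Evaluating this identity at the two neighboring zeros of $v=-\dot\eta$ gives (8).

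Set
$$k_-=\min(B,\epsilon-A),\qquad k_+=B+\epsilon,\qquad \Gamma=S(k_+)M(k_-).$$

**Theorem 2.** (i) *Let $\Delta\ge1$, let $k_-$ be stable, and let $\Gamma<1$. Then there are $C,c>0$ such that $\Lambda\le-c$ for every forcing and every drive orbit. The bound $|z(t)|\le Ce^{-ct}|z(0)|$ holds for all solutions under the two-sided rule. Under the one-sided rule it holds whenever $C|z(0)|<\Delta-1$.*

(ii) *If $k_-$ is not stable, then some drive has $\Lambda\ge0$. If $\Delta>1$, $k_-$ is stable and $\Gamma>1$, then some periodic forcing has a periodic drive with $\Lambda>0$.*

(iii) *If $\Delta<1$, then a periodic drive with $\Lambda>0$ exists for every $\epsilon$.*

*Proof.* (i) When $\chi=1$, the slope $k$ lies in $[\epsilon-A,B+\epsilon]$. When $\chi<1$ under the two-sided rule, both circuits lie on the same outer segment, so $k\in[B,B+\epsilon]$. The same is true under the one-sided rule while $|e|\le\Delta-1$, and for the variational equation. In all these cases $k\in[k_-,k_+]$.

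Apply Lemma 1 with $m(e)=k_-e$ for $e\ge0$ and $m(e)=k_+e$ for $e<0$. Condition (a) holds because $k_-$ is stable. An extremal orbit leaving the axis uses $k_+$ until $e=0$, and then $k_-$ until $v=0$. Each half-turn therefore multiplies its amplitude by $\Gamma$. An orbit that stops switching follows a Hurwitz system. Hence (b) holds.

The inclusion is invariant under scaling of $z$, so the uniform decay given by Lemma 1 is exponential. Under the one-sided rule, the condition on $z(0)$ keeps $|e|<\Delta-1$ for all time.

(ii) If $k_-$ is not stable, then $k_-=\epsilon-A$, and we take $x_0\equiv0$. If $\Gamma>1$, the extremal orbit defines a periodic two-valued function $k(t)$ for which (5) has the Floquet multiplier $-\Gamma$. The slopes $\epsilon-A$, $B+\epsilon$ and $B$ occur for $|x_0|<1$, $1<|x_0|<\Delta$ and $|x_0|>\Delta$, respectively.

Let $x_0$ rest at points with the required slopes for the required times, and then repeat the pattern with the opposite sign. Join these values by short smooth transitions. The result is a periodic drive with zero mean. As the transition times tend to zero, one of its multipliers tends to $\Gamma^2>1$.

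(iii) Use the same construction with $x_0$ resting at $\pm(1+\Delta)/2$, where $k=-A$. ∎

**Corollary 1.** *Let $k_*<B$ be stable, with $M(k_*)<1$. Then the conclusions of Theorem 2(i) hold for every $\epsilon\ge A+k_*$ and every $\Delta\ge1$. If also*
$$\Delta\ge\frac{2(A+B)}{B-k_*}-1,\tag{9}$$
*then the one-sided rule gives global exponential synchronization.*

*If instead $M(B)>1$ and $\Delta>1$, then every sufficiently large $\epsilon$ admits a periodic drive with $\Lambda>0$.*

*Proof.* Repeat the proof of (i) with the interval $[k_*,k_+]$, using $S\le1$. For $|x_1|\ge\Delta\ge1$, the smallest secant slope of $g$ is $B-2(A+B)/(\Delta+1)$, attained at $x_1=\Delta$, $x_0=-1$. Under (9) it is at least $k_*$, so no restriction on $|e|$ is needed.

For the last claim it suffices to show that $S(k)\to1$ as $k\to\infty$. The ratio $u=e/\eta$ obeys

$$\dot u=1+(\sigma-k)u+\beta u^2,\qquad \dot\eta/\eta=-\sigma-\beta u.\tag{10}$$

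On $-\sigma/\beta\le u\le0$ we have $\dot u\ge1+(k-\sigma)|u|$. The time needed to cross this interval thus tends to zero, while $|\dot\eta/\eta|\le\sigma$. ∎

Windows with $\Delta$ near 1 do clip the chaotic motion. The inner linear system is hyperbolic and has only one solution bounded for all time, so every chaotic attractor extends beyond $|x|=1$.

## IV. SERIES LCR CIRCUITS

Table II evaluates (8) and (9). All three circuits have $M(k_*)<1$. For every $\Delta\ge1$, the two-sided rule therefore synchronizes them globally, and both rules have a negative MSF, on an unbounded interval of coupling strengths.

**Table II.** Application of Corollary 1. The last column gives a width sufficient for global synchronization under the one-sided rule.

| Circuit | $k_*$ | $\gamma$ | $\Omega$ | $\omega$ | $\varphi$ | $M(k_*)$ | Coupling range | Width (9) |
|---|---|---|---|---|---|---|---|---|
| MLC | −0.67 | 0.1725 | 0.5656 | 0.5387 | 1.312 | 0.984 | $\epsilon\ge0.35$ | 6.84 |
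| Series SNE | −0.648 | 0.1693 | 0.5893 | 0.5644 | 1.258 | 0.958 | $\epsilon\ge0.50$ | 1.18 |
| Quasiperiodic | −0.7344 | 0.2168 | 0.5424 | 0.4972 | 1.500 | 0.967 | $\epsilon\ge0.36$ | 6.00 |

### A. Murali–Lakshmanan–Chua circuit

The range $0.0528\le\epsilon\le29.277$ was reported in Ref. [10] for one drive and one window. The range $\epsilon\ge0.35$ holds for all drives and all $\Delta\ge1$. It includes the unstable periodic orbits embedded in the attractor.

The overshoot factor $M$ cannot be replaced by a test on local eigenvalues. Change only the outer slope, to $B=-0.75$. For large $\epsilon$ the three slopes $\epsilon-A$, $B+\epsilon$ and $B$ are all stable, and permanent coupling synchronizes. Yet (8) gives $M(B)\approx1.24$. By Corollary 1, clipping with $\Delta>1$ destroys synchronization for some periodic forcing. This proves, for an explicit circuit, the inadequacy of local eigenvalues observed numerically in Ref. [8].

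### B. Series circuit with a simplified nonlinear element

Here the one-sided rule is already globally effective for $\Delta\ge1.18$ and $\epsilon\ge0.5$.

Narrower windows can work for particular drives. Let $\Delta<1$ and $\epsilon\ge A+\sigma$, and let the drive spend at most a fraction $\zeta$ of its time in $\Delta<|x_0|\le1$. In the variational equation, $V=\beta e^2+\eta^2$ obeys $\dot V\le2AV$ in that strip. Elsewhere $\dot V\le-2\sigma V$, because $B>\sigma$. Hence $\Lambda\le-\sigma(1-\zeta)+A\zeta$, which is negative for $\zeta\le0.46$.

### C. Quasiperiodically forced circuit

The results above place no restriction on the form of the forcing. The last row of Table II thus covers the torus, strange non-chaotic and chaotic regimes together.

## V. PARALLEL LCR CIRCUITS

For these circuits $\sigma=0$ and $B>A>0$. Since $\beta e^2+\eta^2$ decreases for $k>0$, we have $M(k)<1$ for every stable slope. By Theorem 2, the two-sided rule with $\Delta\ge1$ gives unconditional synchronization exactly when $\epsilon>A$. The threshold is $0.121$ for the variant MLC circuit and $0.148$ for the parallel SNE circuit.

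### A. The two-parameter diagram for the one-sided rule

For $\Delta\ge1$ and $e\ge0$, the infimum defining $m$ is approached at $x=-\Delta$ outside the window and at $x=-1$ inside it. With $(\cdot)_+$ denoting the positive part,

$$m(e)=\min\Big\{Be-(A+B)\min\big[2,(e-\Delta+1)_+\big],\ \ (B+\epsilon)e-(A+B)\min(e,2)\Big\}.\tag{11}$$

**Theorem 3.** *Let $\sigma=0$ and $A,B>0$. The one-sided rule gives unconditional synchronization if and only if $\epsilon>A$, $\Delta>1$, and the Liénard system*
$$\dot e=\eta-m(|e|)\operatorname{sgn}e,\qquad \dot\eta=-\beta e\tag{12}$$
*has no periodic orbit.*

*Increasing $\epsilon$ or $\Delta$ preserves synchronization. For $\epsilon>A$, the infimum $\Delta_c(\epsilon)$ of the synchronizing widths is constant for $\epsilon\ge A+B$ and satisfies*
$$1<\Delta_c(\epsilon)\le1+2A/B .$$

*Proof.* Condition (a) is automatic, and (12) is the extremal system. Near the origin it is linear, with slope $\min(B,\epsilon-A)$ if $\Delta>1$ and slope $-A$ if $\Delta\le1$. The origin is thus asymptotically stable exactly when $\Delta>1$ and $\epsilon>A$.

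It is the only equilibrium. All orbits are bounded, because (12) is a Hurwitz linear system plus a bounded term. The first claim follows from Theorem 1 and the Poincaré–Bendixson theorem.

Increasing $\epsilon$ or $\Delta$ increases (11). The new Liénard orbits then solve an inclusion (6) formed from the old $m$ on $e>0$ and a sufficiently steep linear function on $e<0$. For $\sigma=0$ the extremal system involves $m$ only on $e>0$, so Lemma 1 shows that the new system is globally asymptotically stable.

For $\epsilon\ge A+B$, the minimum in (11) is always its first entry, which does not contain $\epsilon$. If $\Delta>1+2A/B$, then $m(e)>0$ for $e>0$. So $\beta e^2+\eta^2$ decreases and there is no periodic orbit.

Finally, $0\le m(e)+Ae\le(A+B)(\Delta-1)$ for $0\le e\le2$. The linear system with slope $-A$ is a source, so it crosses some ellipse in $|e|\le2$ strictly outward. So does (12) when $\Delta-1$ is small. Hence $\Delta_c>1$. ∎

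The upper bound on $\Delta_c$ is below $1.62$ for the variant MLC circuit and below $1.05$ for the parallel SNE circuit. For $1<\Delta<\Delta_c$, the MSF is negative on every drive, but unconditional synchronization fails. The two-sided rule closes this gap.

### B. Networks

Let the drive, node 0, act on $N$ copies of (3). Add to $\dot x_i$ the term
$$\epsilon\sum_{j=0}^Nc_{ij}\chi_{ij}(x_j-x_i),\qquad i=1,\dots,N .$$
The weights are nonnegative and symmetric among the driven nodes. Every node is joined to the drive by a path. Each $\chi_{ij}$ follows the two-sided rule for $x_i$ and $x_j$.

Let $0<\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of the grounded Laplacian. This is the matrix of the quadratic form $\sum_{j<i}c_{ij}(w_i-w_j)^2$ with $w_0=0$.

**Theorem 4.** *Let $B\ge A>0$, $\sigma\ge0$ and $\Delta\ge1$. If $\epsilon\lambda_1>A$, the network synchronizes globally and exponentially for every forcing. If $\sigma=0$ and the drive satisfies $\sup|x_0|<1$, this condition is also necessary for asymptotic stability.*

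*Proof.* Put $e_i=x_0-x_i$, $\eta_i=y_0-y_i$ and $s_i=\operatorname{sat}x_0-\operatorname{sat}x_i$. For $V=\beta|e|^2+|\eta|^2$ we find $\dot V=-2\beta Q-2\sigma|\eta|^2$, where
$$Q=B|e|^2-(A+B)\langle s,e\rangle+\epsilon\sum_{j<i}c_{ij}\chi_{ij}(e_i-e_j)^2 .$$

If $\chi_{ij}<1$, then $s_i=s_j$. In every case $|e_i-e_j|\ge|s_i-s_j|$. The sum is therefore at least $\lambda_1|s|^2$, whichever links are off.

With $\theta=|s|/|e|\in[0,1]$,
$$\frac{Q}{|e|^2}\ge(1-\theta)(B-A\theta)+(\epsilon\lambda_1-A)\theta^2\ge B(1-\theta)^2+(\epsilon\lambda_1-A)\theta^2 .$$
The last expression is at least $\kappa_0=B(\epsilon\lambda_1-A)/(B+\epsilon\lambda_1-A)>0$. Hence, for any real $\sigma$,

$$\dot V\le-2\beta\kappa_0|e|^2-2\sigma|\eta|^2.\tag{13}$$

Since $|\dot e-\eta|\le\mathrm{const}\,|e|$, the derivative of $\langle e,\eta\rangle$ is at least $|\eta|^2/2-\mathrm{const}\,|e|^2$. For $\sigma\ge0$ and small $\mu>0$, the function $V-\mu\langle e,\eta\rangle$ is therefore comparable to $V$ and decays exponentially.

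Near a drive with $\sup|x_0|<1$, all links are on and the error equations are linear. Their lowest mode is (5) with $k=\epsilon\lambda_1-A$. For $\sigma=0$ it does not decay when $k\le0$. ∎

For $p=f\sin\omega_ft$ and $\sigma=0$, the inner linear system has a periodic solution of amplitude
$$\rho=f\big/\sqrt{A^2+(\omega_f-\beta/\omega_f)^2}.$$
The values $(f,\omega_f)=(0.375,0.105)$ and $(0.695,0.2402)$ of Ref. [10] give $\rho\approx0.96$ and $\rho\approx0.82$. The threshold is thus exact for the forcings used there, and it equals the threshold for permanent coupling.

### C. Enhancement of synchronization

We now allow $\sigma\le0$. A negative value describes an inductor with a small negative series resistance.

Fix $\delta,\tau>0$. Suppose that $|x_0|\ge\Delta+\delta$ on a sequence of disjoint time intervals of length $\tau$, which we call *excursions*. Let $n(t)$ count those completed by time $t$. The drive has *excursion frequency* $\nu>0$ if $\liminf n(t)/t\ge\nu$. Put

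$$\vartheta=\left\|\exp\left[\tau\begin{pmatrix}\sigma-B&\sqrt\beta\\-\sqrt\beta&0\end{pmatrix}\right]\right\|,\qquad r=\nu\,|\ln\vartheta| .$$

Here $\vartheta<1$. Indeed, the Euclidean norm of a solution of this linear system strictly decreases unless its first component vanishes. For a nonzero solution that cannot happen throughout an interval.

**Theorem 5.** *Let $B\ge A>0$, $\sigma\le0$ and $\Delta\ge1$.*

(i) *Suppose that the drive has excursion frequency $\nu$, that $|\sigma|<r$, and that $\epsilon\lambda_1>A$. Under the two-sided rule, all errors in a ball about zero decay, with exponent at most $|\sigma|-r$. Neither this bound nor the radius of the ball depends on $\epsilon$ or on the network. For $\sigma=0$, all solutions have exponent at most $-r$. For a pair with $\Delta>1$, the local statement also holds under the one-sided rule.*

(ii) *Under permanent coupling, suppose that $k_0=\epsilon\lambda_N-A-\sigma\ge2\sqrt\beta$. Then on every drive the largest transverse exponent is at least $|\sigma|-2\beta/k_0$.*

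*Proof.* (i) By (13), $\dot V\le2|\sigma|V$ at all times. If $V<\beta\delta^2$ during an excursion, all nodes lie beyond the same edge of the window. All links are then off, and each error follows (5) with $k=B$.

In the variables $(\sqrt\beta\,e_i,\eta_i)$, the matrix of this system is $|\sigma|I$ plus the matrix defining $\vartheta$. So, as long as $V<\beta\delta^2$,
$$\sqrt{V(t)}\le e^{|\sigma|t}\,\vartheta^{\,n(t)}\sqrt{V(0)}.$$

Since $|\sigma|<r$, the factor on the right has a finite supremum $C_0$, independent of $\epsilon$ and of the network. If $C_0^2V(0)<\beta\delta^2$, the estimate holds for all time and gives the stated exponent.

For $\sigma=0$, Theorem 4 shows that every solution eventually has $V<\beta\delta^2$. We apply the estimate from that time on.

For the one-sided rule, decrease $\delta$ so that $\delta\le\Delta-1$. Then $V<\beta\delta^2$ implies $k\ge k_->0$, and the same argument applies.

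(ii) The highest mode obeys (5) with $k(t)\ge k_0+\sigma$. By (10), $\dot u=1$ at $u=0$, and $\dot u\le-1+4\beta/k_0^2\le0$ at $u=2/k_0$. The interval $0\le u\le2/k_0$ is therefore invariant. On it, $\dot\eta/\eta\ge|\sigma|-2\beta/k_0$. ∎

For $\sigma=0$, the decay rate under permanent coupling is thus $O(1/\epsilon\lambda_N)$, while under transient uncoupling it is at least $r$. The ratio of the rates is unbounded. For $\sigma<0$, permanent coupling is unstable once $k_0>\max(2\sqrt\beta,\,2\beta/|\sigma|)$, while transient uncoupling has no upper limit.

It remains to show that excursions occur. By Birkhoff's theorem, they have positive frequency on almost every orbit of any ergodic invariant measure whose support extends beyond the window. For the forcings of Ref. [10], the next lemma gives more.

**Lemma 2.** *Let $p=f\sin\omega_ft$, $q=0$, $\rho<1$ and $1\le\Delta<1+A(1-\rho)/B$. There are $\delta,\tau,\nu,\sigma_0>0$ such that, for $-\sigma_0\le\sigma\le0$, every drive orbit except one periodic orbit has excursion frequency $\nu$.*

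*Proof.* Choose $R>\Delta$ and $\rho'\in(\rho,1)$ with $B(R-1)<A(1-\rho')$. For small $|\sigma|$, the inner linear system has a periodic solution $(x_*,y_*)$ with $|x_*|\le\rho'$.

For $|x|\le R$, the secant slope of $g$ between $x$ and $x_*$ is at most a negative constant. For example, when $1<x\le R$,
$$g(x)-g(x_*)\le-A(1-\rho')+B(R-1)<0 .$$

The difference $(e,\eta)=(x_0-x_*,\,y_0-y_*)$ obeys (5) with this slope. While $|x_0|\le R$, the function $U=\beta e^2+\eta^2$ is therefore nondecreasing. Moreover, $U+\mu e\eta$ grows exponentially for small $\mu>0$, at a rate uniform in $\sigma$.

The region $U\le\beta(1-\rho')^2$ lies in $|x_0|\le1$. Every orbit other than $(x_*,y_*)$ thus eventually stays outside its interior. All orbits also enter a fixed bounded set, because (3) is a Hurwitz linear system with bounded input.

After a transient, $U$ therefore lies between two fixed positive constants. By the exponential growth, the drive cannot remain in $|x_0|\le R$ longer than a fixed time. Its speed is bounded, so each visit to $|x_0|>R$ begins an excursion of fixed length with $\delta=(R-\Delta)/2$. ∎

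Since $\vartheta$ is continuous in $\sigma$, the condition $|\sigma|<r$ holds for all sufficiently small $|\sigma|$. Theorem 5 therefore applies to both parallel circuits of Ref. [10] and to their slightly active versions. For the latter it proves the removal of an upper coupling threshold, the effect found numerically for other systems in Refs. [3,4].

## VI. CONCLUSION

For forced LCR circuits, global synchronization by transient uncoupling under every forcing is decided by one autonomous planar system. For the five circuits of Ref. [10], the two-sided rule gives such synchronization at all large coupling strengths exactly when the window covers the negative-resistance segment. The original one-sided rule has the same MSF, but needs a wider window for global convergence. In the parallel circuits, uncoupling prevents the slowing caused by strong coupling, and it removes the upper threshold that appears with an active inductor.

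The results have three limitations. We do not determine the MSF of a typical chaotic orbit for windows with $\Delta<1$, beyond the bound in Section IV B. The network theorem requires $B\ge A$ and so excludes the series circuits built on Chua's diode. For $\sigma<0$ the synchronization proved here is local, although its basin does not shrink as the coupling grows.
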